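\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newcommand{\pp}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\HH}{\mathcal H}
\newcommand{\RR}{\mathcal R}
\newcommand{\JJ}{\mathcal J}
\newcommand{\fp}{\mathfrak p}
\DeclareMathOperator{\Cat}{Cat}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Wr}{Wr}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\len}{length}

\begin{document}

\begin{center}
{\Large\sc The gradient ideal of the generic Hankel determinant\\[4pt] is of linear type}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
{\renewcommand{\thefootnote}{}
\footnotetext{Mathematics Subject Classification. Primary 13A30, 13C40, 13D02; Secondary 13H10, 14M12, 14M15.}
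\footnotetext{{\em Key Words and Phrases}: Hankel matrix, gradient ideal, linear type, Rees algebra, Cohen--Macaulay, free resolution, Wronskian.}}

\begin{abstract}
Let $J$ be the gradient ideal of the determinant of the generic $m\times m$ Hankel matrix over a field of characteristic zero. It is proved that $J$ is of linear type, as conjectured by Mostafazadehfard and Simis, and that its Rees algebra is Cohen--Macaulay. The minimal free resolution and the associated primes of $J$ are determined. Among the coordinate sections of the matrix, for $m\geq 7$, the gradient ideal is shown to be of linear type exactly in the generic case and in the sub-Hankel case.
\end{abstract}

\section*{Introduction}

The Rees algebra of the gradient ideal of a form is the coordinate ring of the graph of its polar map. The ideal is of linear type when the syzygies of the partial derivatives supply all equations of this graph. For the determinant of a generic matrix, or of a generic symmetric matrix, the gradient ideal is the ideal of submaximal minors, and it is of linear type by theorems of Huneke \cite{Hu} and Kotzev \cite{Ko}.

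The generic Hankel matrix $\HH_m$ is the next classical case. Its ideals of minors and their powers are well understood \cite{Co}. However, the gradient ideal $J$ of $f=\det\HH_m$ has $2m-1$ generators, while the ideal $P$ of submaximal minors needs $\binom{m+1}{2}$, so that theory does not describe $J$. Mostafazadehfard and Simis \cite{MS} conjectured that $J$ is of linear type and that its associated primes are $P$ and $I_{m-2}(\HH_m)$. They proved both statements for $m=3$.

Cunha, Mostafazadehfard, Ramos and Simis \cite{CMRS} showed that $J$ is a reduction of $P$. They asked about the linear type property for all the degenerations $\HH_m[r]$, $0\le r\le m-2$, in which the last $r$ variables are set to zero \cite[Question 3.14]{CMRS}. They also recorded the expectation that the associated graded ring is Cohen--Macaulay. The only infinite family for which linear type was known is the sub-Hankel one, $r=m-2$ \cite[Theorem 4.8]{MS}. More recently the nearby cycles \cite{Br} and the Bernstein--Sato polynomial \cite{Lin} of $f$ have been computed; these invariants do not give the equations of the Rees algebra.

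This paper proves the two conjectures for every $m$, and answers the question for every $r$ once $m\ge7$. The contents are as follows.

Section~\ref{prelim} translates the problem into the language of binary forms.

Section~\ref{main} contains the main result, Theorem~\ref{thmA}: {\em the ideal $J$ is of linear type, and its Rees algebra and associated graded ring are Cohen--Macaulay}. The proof studies the divisor cut out on the graph of the polar map by the Euler form. Its components are the conormal varieties of the rank loci of $\HH_m$, and the Wronski map shows that their multiplicities are at least certain Catalan numbers. We then filter the scheme defined by the linear equations alone. A recursion, which comes from division by a resultant, bounds the number of factors by the same Catalan numbers. The two bounds meet, so every factor is determined, and the theorem follows from their cohomology.

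In Section~\ref{syz} we identify $P/J$ with the symmetric square of the cokernel of a Hankel matrix. This gives the minimal free resolution and the associated primes of $J$ (Theorem~\ref{thmB}). In particular, the Rees algebra has exactly $2m+4$ minimal equations.

Section~\ref{sections} deals with coordinate sections. We prove Conjectures 3.11 and 3.12 of \cite{CMRS}, on a regular sequence and on the linear rank. We then show that the gradient ideal is {\em not} of linear type if $m\ge7$ and $1\le r\le m-3$ (Theorem~\ref{thmC}). The six pairs $(m,r)$ with $1\le r\le m-3\le 3$ are not decided here.

Some ingredients come from elsewhere. The link between inverse Hankel matrices, B\'ezoutians and Grassmannians is known (see \cite{MSUZ} and \cite[Section 4]{CMRS}), and so is the degree of the Wronski map (see \cite{Go}). For secant bundles see \cite{RS}. The modules $M_l$ below are projective versions of the global Weyl modules of $\mathfrak{sl}_2[t]$ of Chari and Pressley \cite{CP}. Bounding coinvariants through a dual space of polynomials is a method of Feigin and Stoyanovsky \cite{FS}. No result on current algebras is used.

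\section{Preliminaries}\label{prelim}

\subsection{Basic notions}

Throughout, $k$ is a field of characteristic zero, $m\ge3$ and $n=2m-2$. The results descend along field extensions, so we take $k$ algebraically closed. Set
$$R=k[x_0,\dots,x_n],\qquad \HH_m=(x_{i+j})_{0\le i,j\le m-1},\qquad f=\det\HH_m,\qquad f_i=\partial f/\partial x_i,$$
and $J=(f_0,\dots,f_n)$. In \cite{CMRS} the variables are numbered from $1$.

Let $S=R[y_0,\dots,y_n]$, with its $x$-degree and $y$-degree. A subscript $e$ on $S$ or on one of its ideals refers to the $y$-degree. Write the Rees algebra $\RR=\bigoplus_{e\ge0}J^e$ as $S/\JJ$, where $y_i$ maps to $f_i$ in degree one. Then $\JJ_1$ is the syzygy module of $J$, and $J$ is of {\em linear type} if $\JJ=\JJ_1S$. An ideal $I$ of linear type satisfies condition $(F_1)$: $\mu(I_\fp)\le\operatorname{ht}\fp$ for all primes $\fp\supset I$. The {\em linear rank} of an equigenerated ideal is the rank of its matrix of linear syzygies.

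A coherent sheaf $\mathcal F$ on $\pp^n_R$ is {\em $c$-regular} if $H^i(\mathcal F(c-i))=0$ for all $i>0$. By Mumford's theorem it is then $(c+1)$-regular, and $\bigoplus_{e\ge c}H^0(\mathcal F(e))$ is generated in degree $c$.

\subsection{Hankel matrices and binary forms}

Let $\HH_{h,2m-h}$ be the $h\times(2m-h)$ Hankel matrix in $x_0,\dots,x_n$. For $1\le h\le m$ one has $I_h(\HH_m)=I_h(\HH_{h,2m-h})$, and this ideal is prime of codimension $2(m-h)+1$ (Gruson--Peskine and Eisenbud; see \cite[Section 1.2]{CMRS}). In particular $f$ is irreducible.

Let $U_d$ be the space of polynomials in $t$ of degree at most $d$, viewed as binary forms of degree $d$. Its space of lines $\pp^d$ is the $d$th symmetric power of $\pp^1$, so $H^0(\pp^d,\OO(q))=(U_q^{\otimes d})^{\mathfrak S_d}$. Identify $X=\operatorname{Spec}R$ with $U_n^*$ by $\langle x,t^i\rangle=x_i$, and view the $y_i$ as the coefficients of $b=\sum y_it^i\in U_n$. The {\em Euler form}
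$$\lambda=\sum x_iy_i=\langle x,b\rangle$$
maps to $mf\ne0$ in $\RR_1$.

Put $\kappa(s,t)=\sum\Delta_{ij}s^it^j$, where the $\Delta_{ij}$ are the cofactors of $\HH_m$. Write $\langle x,\cdot\rangle_s$ for $x$ applied in the variable $s$. The chain rule and the cofactor formula give
\begin{equation}\label{kappa}
\kappa(t,t)=\sum f_it^i,\qquad \langle x,s^i\kappa(s,t)\rangle_s=ft^i\quad(0\le i\le m-1).
\end{equation}
Hence
\begin{equation}\label{EN}
\langle x,s^i(s-t)\kappa(s,t)\rangle_s=0\qquad(0\le i\le m-2).
\end{equation}
If $f(x)\neq0$, then $L_x=\{p\in U_m:\langle x,pU_{m-2}\rangle=0\}$ has dimension two. By \eqref{EN} it has a basis $p_1,p_2$ with
\begin{equation}\label{bez}
(s-t)\kappa(s,t)=p_1(s)p_2(t)-p_2(s)p_1(t).
\end{equation}
Thus $\kappa(t,t)$ is the Wronskian $\Wr(L_x)=p_1'p_2-p_1p_2'$.

The Wronskian defines a morphism $\Gr(2,U_{h+1})\to\pp^{2h}$ which is linear in the Pl\"ucker coordinates. It is therefore finite. Its degree is that of the Grassmannian, namely the Catalan number $\Cat(h)=\frac1{h+1}\binom{2h}{h}$.

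\subsection{The conormal varieties}

Whenever an index $j$ is under discussion we write
$$l=n-2j.$$
For $0\le j\le m-1$ let
$$B_j=\{(x,p)\in X\times\pp^j:\langle x,pU_{n-j}\rangle=0\}.$$
This is a vector bundle of rank $j$ over $\pp^j$. It is a complete intersection of $n-j+1$ bilinear forms, so its canonical sheaf is $\OO(l)$. Put $\Gamma_j(\delta)=H^0(B_j,\OO(\delta))$, graded by $x$-degree.

\begin{Lemma}\label{secant}
If $\delta\ge0$, then $\OO_{B_j}(\delta)$ has no higher cohomology. If $\delta\ge l+1$, the $R$-module $\Gamma_j(\delta)$ is generated in degree $0$ and has a linear resolution.
\end{Lemma}
\begin{proof}
The $i$th term of the Koszul resolution of $\OO_{B_j}(\delta)$ is a sum of copies of $R(-i)\otimes\OO_{\pp^j}(\delta-i)$, for $0\le i\le n-j+1$. If $\delta\ge0$, this term has no cohomology in degrees greater than $i$, which gives the first claim. If $\delta\ge l+1$, then $\delta-i\ge-j$ and no term has higher cohomology. Global sections then give a linear resolution.
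\end{proof}

The morphism
$$\nu_j:B_j\times\pp^l\to X\times\pp^n,\qquad (x,p,c)\mapsto(x,p^2c),$$
is finite and birational onto its image $\Lambda_j$. The varieties $\Lambda_0,\dots,\Lambda_{m-1}$ are distinct, have dimension $n$ and lie in $V(\lambda)$. Moreover $\Lambda_{m-1}$ maps onto $V(f)\subset X$.

\begin{Lemma}\label{linear}
If $F\in S_1$ vanishes on $\Lambda_{m-1}$, then $F\in\JJ_1+R\lambda$.
\end{Lemma}
\begin{proof}
Let $x\in V(f)$. Either all cofactors vanish at $x$, or $\kappa(s,t)=p(s)p(t)$ with $(x,p)\in B_{m-1}$. In both cases $F(x,\nabla f(x))=0$ by \eqref{kappa}. So $F(x,\nabla f)=mfh$ for some $h\in R$, and $F-h\lambda\in\JJ_1$.
\end{proof}

\section{The Rees algebra in the generic case}\label{main}

\begin{Theorem}\label{thmA}
Let $J$ be the gradient ideal of $\det\HH_m$. Then:
\begin{enumerate}
\item[{\rm(a)}] $J$ is of linear type.
\item[{\rm(b)}] The Rees algebra and the associated graded ring of $J$ are Cohen--Macaulay.
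\end{enumerate}
\end{Theorem}

The proof takes up this section. Let $W=\operatorname{Proj}\RR\subset X\times\pp^n$, and let $D$ be the Cartier divisor $W\cap V(\lambda)$ on $W$. We write $\len_j$ for length at the generic point of $\Lambda_j$.

\subsection{The lower bound}

\begin{Proposition}\label{lower}
Each $\Lambda_j$ is a component of $D$, and $\len_j\OO_D\ge\Cat(l/2)$.
\end{Proposition}
\begin{proof}
Consider the reduced subscheme
$$\widetilde W=\{(x,L)\in X\times\Gr(2,U_m):\langle x,LU_{m-2}\rangle=0\}.$$
It is the zero set of a section of a bundle of rank $n$ on a variety of dimension $2n+1$, so its components have dimension at least $n+1$.

Write $L=pL'$, where $p$ has degree $j$ and $L'\subset U_{m-j}$ has no base point. Such pencils form a family of dimension $n-j$. If $j=0$, then $LU_{m-2}$ is a hyperplane of $U_n$, so this part of $\widetilde W$ is irreducible of dimension $n+1$. If $j\ge1$, then $L'U_{m-2}=U_{n-j}$, so this part has dimension $(n-j)+j=n$. Hence $\widetilde W$ is irreducible.

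By \eqref{bez}, the finite morphism $w(x,L)=(x,\Wr L)$ maps $\widetilde W$ birationally onto $W$. The map $(x,p,L')\mapsto(x,pL')$ sends $B_j\times\Gr(2,U_{m-j})$ birationally onto a prime divisor of $\widetilde W$. Since $\Wr(pL')=p^2\Wr(L')$, the morphism $w$ maps this divisor onto $\Lambda_j$ with degree $\Cat(l/2)$. The divisor is a component of $w^*D$, and $w_*[w^*D]=[D]$ by the projection formula.
\end{proof}

\subsection{A module of coinvariants}

Let $l\ge0$ be even and let $A_l=\bigoplus_{q\ge0}H^0(\pp^l,\OO(q))$, a polynomial ring in $l+1$ variables. Consider the graded $A_l$-module $M_l=\bigoplus_{q\ge0}M_{l,q}$, where
$$M_{l,q}=\big((U_{q+2}\oplus U_q)^{\otimes l}\big)^{\mathfrak S_l}=\bigoplus_{u=0}^lM^u_{l,q},\qquad M^u_{l,q}=H^0\big(\pp^u\times\pp^{l-u},\OO(q+2,q)\big).$$
The module structure comes from the multiplication maps $\pp^u\times\pp^{l-u}\to\pp^l$. We call $q$ the {\em degree} and $u$ the {\em weight}.

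An element of weight $u$ is a polynomial $\phi(T,K)$, separately symmetric in two groups of variables $(z_i)_{i\in T}$ and $(z_i)_{i\in K}$ of sizes $u$ and $l-u$. For $v\in U_2$ define an $A_l$-linear map of degree $0$ and weight $1$ by
\begin{equation}\label{theta}
(\theta_v\phi)(T,K)=\sum_{i\in T}v(z_i)\,\phi(T\setminus i,K\cup i).
\end{equation}
On tensors, $\theta_v$ is the derivation induced by the endomorphism $(\alpha,\beta)\mapsto(v\beta,0)$ of $U_{q+2}\oplus U_q$. Put
$$C_l=M_l\Big/\sum_{v\in U_2}\theta_vM_l.$$

\begin{Proposition}\label{upper}
The $A_l$-module $C_l$ is generated by at most $\Cat(l/2)$ bihomogeneous elements, each of degree at most $l/2$ and weight at most $l/2$.
\end{Proposition}
\begin{proof}
The powers $(\alpha,\beta)^{\otimes l}$ span $M_{l,q}$. So $(C_{l,q})^*$ is the space of homogeneous polynomial functions of degree $l$ on $U_{q+2}\oplus U_q$ that are invariant under all substitutions $\alpha\mapsto\alpha+v\beta$. The weight is the degree in $\alpha$. For $q=0$ this space is spanned by $\beta^l$.

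Let $q\ge1$. The linear forms of $A_l$ are spanned by the $\sigma^{\otimes l}$ with $\sigma\in U_1$, and $\sigma^{\otimes l}\cdot(\alpha,\beta)^{\otimes l}=(\sigma\alpha,\sigma\beta)^{\otimes l}$. Hence the space of minimal generators of degree $q$ is dual to the space of invariants that vanish whenever $\alpha$ and $\beta$ have a common root on $\pp^1$. These are the invariants divisible by the resultant of $\alpha$ and $\beta$. The resultant is itself invariant, of degree $q$ in $\alpha$ and $q+2$ in $\beta$. Dividing by it gives
\begin{equation}\label{rec}
\dim\,(C_l\otimes_{A_l}k)^u_q=\dim C^{\,u-q}_{l-2q-2,\,q},
\end{equation}
where the right side is zero if $l<2q+2$.

Let $N(h,q)=\frac1{q+1}\binom hq\binom{h-1}q$ be the Narayana numbers, with $N(h,0)=1$. They satisfy $\sum_qN(h,q)=\Cat(h)$ and
\begin{equation}\label{euler}
\frac{\sum_qN(h,q)z^q}{(1-z)^{2h+1}}=\sum_qN(h+q+1,q)\,z^q.
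\end{equation}
The latter is Euler's identity $(1-z)^{-2h-1}\,{}_2F_1(-h,1-h;2;z)={}_2F_1(h+2,h+1;2;z)$.

We show by induction on $h$ that $C_{2h}$ has at most $N(h,q)$ minimal generators of degree $q$, and that all its weights are at most $h$. In degree $0$ there is one generator, of weight $0$. By \eqref{rec} there is none in positive degree $q\ge h$. For $1\le q\le h-1$ put $h'=h-q-1$. The inductive hypothesis and \eqref{euler} give
$$\dim C_{2h',q}\le N(h'+q+1,q)=N(h,q).$$
By \eqref{rec} this bounds the number of generators of degree $q$, and their weights are at most $q+h'\le h$.
\end{proof}

\subsection{A local complete intersection}

Let $Y=V(\lambda)\subset X\times\pp^n$, a smooth variety of dimension $2n$. We compute on the chart where $b$ is monic of degree $n$. All constructions will be $SL_2$-equivariant, and the translates of this chart cover $Y$. Write $b=\prod_{i=1}^n(t-z_i)$ and set
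$$a(z)=\Big\langle x,\frac{b(t)-b(z)}{t-z}\Big\rangle,\qquad \xi_i=a(z_i).$$
The $n$ coefficients of $a$ are related to $x_0,\dots,x_{n-1}$ by a unitriangular substitution. So the coordinate ring of the chart is the polynomial ring $k[a,b]$ in the coefficients of $a$ and $b$. If $\res$ denotes the sum of the finite residues, then
\begin{equation}\label{residue}
\langle x,g\rangle=\res(ga/b)\qquad(g\in U_n),
\end{equation}
as one checks on the basis $1,t,\dots,t^{n-1},b$.

For disjoint index sets $I,I'$ put
$$b_I=\prod_{i\in I}(t-z_i),\qquad \xi_I=\prod_{i\in I}\xi_i,\qquad [I,I']=\prod_{i\in I,\ i'\in I'}(z_i-z_{i'}).$$
By the {\em equations of $b_I\mid g$} we mean the ideal of coefficients of the remainder of $g$ modulo $b_I$. It is generated by the elements
\begin{equation}\label{div}
\res(t^hg/b_I)=\sum_{i\in I}\frac{z_i^h\,g(z_i)}{[i,I\setminus i]}\qquad(h\ge0),
\end{equation}
and those with $h<|I|$ suffice.

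To globalize, write $b=\ell_1\cdots\ell_n$ with $\ell_i\in U_1$. Then $z_i-z_{i'}$ becomes the determinant of $\ell_i$ and $\ell_{i'}$. Likewise $\xi_i$ becomes $\langle x,\ell\prod_{i'\neq i}\ell_{i'}\rangle/\det(\ell,\ell_i)$, which does not depend on $\ell\in U_1\setminus k\ell_i$ because $\lambda=0$. Thus $\xi_i$ has degree $-1$ in $\ell_i$, degree $1$ in every other $\ell_{i'}$, and $x$-degree $1$.

Let $\mathcal Q$ be the direct image of $\OO(n+1,-1)$ under $\pp^1\times\pp^{n-1}\to\pp^n$, a vector bundle of rank $n$. By the degree count just made, the rule
$$\phi\longmapsto\sum_i\frac{\phi(i,i^c)\,\xi_i^2}{[i,i^c]},$$
where $c$ denotes the complement, defines a map $\mathcal Q_Y\to\OO_Y$. Let $Z\subset Y$ be its zero scheme. By \eqref{div}, on the chart $Z$ is defined by the equations of $b\mid a^2$.

\begin{Proposition}\label{Z}
Let $\mathcal I_Z$ be the ideal sheaf of $Z$ in $X\times\pp^n$.
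\begin{enumerate}
\item[{\rm(a)}] The components of $Z$ are $\Lambda_0,\dots,\Lambda_{m-1}$, and $\len_j\OO_Z\ge2^l$.
\item[{\rm(b)}] The map $S_e\to H^0(\OO_Z(e))$ is onto for $e\ge0$. For $e\geq1$ its kernel is $S_{e-1}\cdot H^0(\mathcal I_Z(1))$.
\end{enumerate}
\end{Proposition}
\begin{proof}
(a) Over $k$, one has $b\mid a^2$ if and only if there is $p$ with $p^2\mid b$ and $(b/p)\mid a$; for necessity take $p=b/\gcd(a,b)$. By \eqref{residue}, the condition $(b/p)\mid a$ says that $(x,p)\in B_{\deg p}$. This gives the components.

At a general point of $\Lambda_j$ the form $b$ has $l$ simple roots. \'Etale locally we may write $b=b_0\prod_{i=1}^l(t-z_i)$. By the Chinese remainder theorem, the coefficients of $b_0$ and of $a\bmod b_0$, together with $z_i,\xi_i$ for $i\le l$, are coordinates. The equations of $Z$ are those of $b_0\mid a^2$ together with $\xi_1^2,\dots,\xi_l^2$. So the length is at least $2^l$.

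(b) By (a), $Z$ has codimension $n$ in $Y$, so the Koszul complex $\bigwedge^\bullet\mathcal Q_Y$ resolves $\OO_Z$. Since $\pp^1\times\pp^{n-1}$ is a divisor of type $(n,1)$ in $\pp^1\times\pp^n$, there is an exact sequence
$$0\to\OO(-1)^3\to\OO^{n+3}\to\mathcal Q(1)\to0.$$
Its exterior powers are linear resolutions of the bundles $\bigwedge^i(\mathcal Q(1))$, so $\bigwedge^i\mathcal Q$ is $i$-regular. The same holds for $\bigwedge^i\mathcal Q_Y$, because $Y$ is defined by one form of $y$-degree one. Therefore the ideal of $Z$ in $\OO_Y$ is $1$-regular, and so is $\mathcal I_Z$. Now apply Mumford's theorem.
\end{proof}

\subsection{The filtration}

For $u,j\ge0$ define
$$\Phi_{u,j}(\phi)=\sum_{(I,T,K)}\phi(I,T,K)\,\frac{\xi_I\,\xi_T}{[I,I^c]}.$$
The sum runs over the ordered partitions of $\{1,\dots,n\}$ with $|I|=j$ and $|T|=u$. Here $\phi$ is a polynomial in the coefficients of $a$, $b_I$, $b_T$ and $b_K$.

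We shall use the following observation.
\begin{quote}
$(*)$ A symmetric sum of fractions whose denominators divide the Vandermonde determinant $V$ lies in $k[a,b]$. If each numerator is divisible by some $\xi_i^2$, the sum lies in the ideal of $Z$.
\end{quote}
Indeed, antisymmetrization followed by division by $n!\,V$ is a $k[a,b]$-linear map $k[a,z_1,\dots,z_n]\to k[a,b]$. It sends $V\Sigma$ to $\Sigma$ for any such sum $\Sigma$. Moreover $\xi_i^2$ lies in the extension of the ideal of $Z$.

Globally, $\Phi_{u,j}$ is a map to $\OO_Y$ from the direct image of the line bundle
\begin{equation}\label{bundle}
\OO(l+2-u,\,2-u,\,-u)\quad\text{on}\quad Y\times_{\pp^n}(\pp^j\times\pp^u\times\pp^{n-j-u}),
\end{equation}
since with these degrees each summand has degree zero in every $\ell_i$. It raises the $x$-degree by $j+u$.

Order the pairs $(u,j)$ lexicographically. Let $\mathcal F_{u,j}\subset\OO_Z$ be the sum of the images of the $\Phi_{u',j'}$ with $(u',j')\ge(u,j)$. This is a finite descending filtration by ideals, and $\mathcal F_{0,0}=\OO_Z$.

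For $v\in U_2$ put $\varepsilon_v=\sum_iv(z_i)\xi_i$. This is a section of $\OO_Y(1)$ of $x$-degree one, so it is represented by a bilinear form in $S$. It vanishes at all points of $Z$, because the $\xi_i$ do.

\begin{Proposition}\label{filt}
The factor of index $(u,j)$ of the filtration is zero unless $u\le l$. In that case it is the direct image of
$$\OO(l+2-2u,\,2-u,\,-u)\quad\text{on}\quad B_j\times\pp^u\times\pp^{l-u}$$
under $(x,p,c_1,c_2)\mapsto(x,p^2c_1c_2)$, with $x$-degrees raised by $j+u$. Equivalently, it is
$$\nu_{j*}\big(\OO(l+2-2u)\boxtimes\widetilde{M_l^u}(-u)\big).$$
Multiplication by $\varepsilon_v$ maps $\mathcal F_{u,j}(-1)$ into $\mathcal F_{u+1,j}$ and induces $1\boxtimes\theta_v$ on the factors.
\end{Proposition}
\begin{proof}
The factor is a quotient of the direct image of \eqref{bundle}. We exhibit two families of relations.

\smallskip
{\sc The equations of $b_{I^c}\mid a$.} Multiply $\phi$ by $\sum_{i\notin I}z_i^h\xi_i/[i,I^c\setminus i]$ and apply $\Phi_{u,j}$. The terms with $i\in T$ contain $\xi_i^2$, so by $(*)$ their sum is zero in $\OO_Z$. For $i\in K$ put $I'=I\cup i$. Then $[I,I^c]\,[i,I^c\setminus i]=[I',I'^c]\,[I,i]$. So the remaining terms add up to $\Phi_{u,j+1}(\phi')$, where
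$$\phi'(I',T,K')=\sum_{i\in I'}\frac{z_i^h\,\phi(I'\setminus i,\,T,\,K'\cup i)}{[I'\setminus i,\,i]}.$$
This is a divided difference, hence a polynomial.

\smallskip
{\sc The equations of $b_I\mid b_K$.} Multiply $\phi$ by $\sum_{i\in I}z_i^h[i,K]/[i,I\setminus i]$ and apply $\Phi_{u,j}$. Put $I'=I\setminus i$ and $T'=T\cup i$. Then $\xi_I\xi_T=\xi_{I'}\xi_{T'}$ and
$$[I,I^c]\,[i,I']=(-1)^{j-1}[I',I'^c]\,[i,T]\,[i,K].$$
So the result is $\pm\Phi_{u+1,j-1}(\phi'')$, with the polynomial
$$\phi''(I',T',K)=\sum_{i\in T'}\frac{z_i^h\,\phi(I'\cup i,\,T'\setminus i,\,K)}{[i,\,T'\setminus i]}.$$

Both $(u,j+1)$ and $(u+1,j-1)$ come after $(u,j)$. Hence the factor is a quotient of the direct image of the restriction of \eqref{bundle} to the subscheme defined by the two families. By \eqref{residue} and \eqref{div}, the first family says that $(x,b_I)\in B_j$. The second says that $b_K=b_Ic_2$ for a form $c_2$. The subscheme is thus empty if $u>l$, and is $B_j\times\pp^u\times\pp^{l-u}$ otherwise. The restricted line bundle is the one in the statement.

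Its direct image is a torsion-free sheaf of rank $\binom lu$ on $\Lambda_j$. For fixed $j$ these ranks add up to $2^l$. By Proposition~\ref{Z}(a), each surjection onto a factor is injective at the generic point of $\Lambda_j$. Hence it is an isomorphism.

Finally, in the product $\varepsilon_v\Phi_{u,j}(\phi)$ the terms with $i\in I\cup T$ add up to zero in $\OO_Z$, by $(*)$. The others give $\Phi_{u+1,j}$ applied to $\sum_{i\in T}v(z_i)\phi(I,T\setminus i,K\cup i)$. On the subscheme this is the formula \eqref{theta}.
\end{proof}

Let $\mathfrak a\subset S$ be the ideal generated by $H^0(\mathcal I_Z(1))$ and the forms $\varepsilon_v$. All these generators have $y$-degree one and vanish on $\Lambda_{m-1}$. So Lemma~\ref{linear} gives
\begin{equation}\label{ainJ}
\mathfrak a\subset\JJ_1S+\lambda S.
\end{equation}

\begin{Proposition}\label{D}
The ideal $\mathfrak a$ defines the scheme $D$. For $0\le j\le m-1$ the module $C_l$ is free of rank $\Cat(l/2)$. The filtration induced on $\OO_D$ has factors
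\begin{equation}\label{factors}
\nu_{j*}\big(\OO(l+2-2u)\boxtimes\widetilde{C_l^u}(-u)\big),
\end{equation}
with $x$-degrees raised by $j+u$.
\end{Proposition}
\begin{proof}
Let $D'\subset Z$ be the scheme defined by $\mathfrak a$. Then $D\subset D'$ by \eqref{ainJ}. By Proposition~\ref{filt}, the factors of the induced filtration on $\OO_{D'}$ are quotients of the sheaves \eqref{factors}. Propositions~\ref{lower} and \ref{upper} now give
$$\Cat(l/2)\le\len_j\OO_D\le\len_j\OO_{D'}\le\operatorname{rank}C_l\le\mu(C_l)\le\Cat(l/2).$$
So equality holds throughout. In particular $C_l$ is free, and the sheaves \eqref{factors} are torsion-free on $\Lambda_j$. Their surjections onto the factors are generically injective, hence are isomorphisms.

It follows that the only associated points of $D'$ are the generic points of the $\Lambda_j$. The surjection $\OO_{D'}\to\OO_D$ is injective at these points, so $D'=D$.
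\end{proof}

\subsection{From the graph to the Rees algebra}

Proposition~\ref{D} describes $(\JJ,\lambda)$ only up to saturation. To recover the ideal itself we compute $G_e=H^0(\OO_D(e))$ for $e\geq0$. In what follows $q=e-u$, and $M_{l,q}=C_{l,q}=0$ for $q<0$.

\begin{Lemma}\label{sect}
Let $e\ge0$.
\begin{enumerate}
\item[{\rm(a)}] The filtration of $\OO_D$ induces a filtration of $G_e$ with factors $\Gamma_j(l+2+2q)\otimes C^u_{l,q}$, generated in $x$-degree $j+u$. The $R$-module $G_e$ has regularity at most $m-1$.
\item[{\rm(b)}] If $2d\le n+e$, the following sequence of components of fixed $x$-degree is exact:
$$U_2\otimes H^0(\OO_Z(e-1))_{d-1}\xrightarrow{\ \varepsilon\ }H^0(\OO_Z(e))_d\longrightarrow(G_e)_d\longrightarrow0.$$
\end{enumerate}
\end{Lemma}
\begin{proof}
(a) A basis element of $C_l$ of weight $u$ and degree $g$ contributes to $\OO_D(e)$ the line bundle $\OO(l+2+2q,\,q-g)$ on $B_j\times\pp^l$. Since $u,g\le l/2$, we have $q-g\ge-l$. If $q-g<0$, all cohomology of this bundle vanishes. Otherwise $q\ge0$, and the higher cohomology vanishes by Lemma~\ref{secant}. This gives the factors of $G_e$. By the same lemma each nonzero factor has regularity $j+u\le j+l/2=m-1$.

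(b) The factors of $\OO_Z(e)$ come from the bundles $\OO(l+2+2q,\,q+2,\,q)$ on $B_j\times\pp^u\times\pp^{l-u}$. Only those with $j+u\le d$ contribute in $x$-degree $d$. For these, the inequality $2d\le n+e$ gives $q\ge-(l-u)$. So all cohomology vanishes if $q<0$, and the higher cohomology vanishes if $q\ge0$. Hence $H^0(\OO_Z(e))_d$ has a filtration with factors
$$\Gamma_j(l+2+2q)_{d-j-u}\otimes M^u_{l,q}.$$
The same argument applies to $(d-1,e-1)$, which also satisfies the inequality.

By Proposition~\ref{filt}, the factors of the cokernel of $\varepsilon$ are therefore quotients of the spaces $\Gamma_j(l+2+2q)_{d-j-u}\otimes C^u_{l,q}$. By (a), these spaces map isomorphically onto the factors of $(G_e)_d$. So the cokernel is $(G_e)_d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
(a) Let $\rho_e:S_e\to G_e$ be the restriction map, $e\ge0$. By Lemma~\ref{sect}(a), $G_e$ is generated in $x$-degrees $d\le m-1$. For these $2d\le n$, so $\rho_e$ is onto by Lemma~\ref{sect}(b) and Proposition~\ref{Z}(b). The bound on the regularity then shows that $\ker\rho_e$ is generated in $x$-degrees $d\le m$.

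Let $e\ge2$. For $d\le m$ we have $2d\le n+2\le n+e$. The same two results show that $\ker\rho_e$ and $\mathfrak a_e$ agree in these degrees. Hence $\ker\rho_e=\mathfrak a_e$, and \eqref{ainJ} gives
\begin{equation}\label{chain}
(\JJ+\lambda S)_e\subset\ker\rho_e=\mathfrak a_e\subset(\JJ_1S+\lambda S)_e\qquad(e\ge2).
\end{equation}
As $\JJ$ is prime and $\lambda\notin\JJ$, we get $\JJ_e\subset\JJ_1S+\lambda\JJ_{e-1}$. Induction on $e$ yields $\JJ=\JJ_1S$.

(b) By \eqref{chain}, $\ker\rho_e=(\JJ+\lambda S)_e$ for $e\ge2$. The same holds for $e=1$ by Lemma~\ref{linear}. Also $\ker\rho_0=fR$, because $D$ maps onto $V(f)$ and $mfy_i-f_i\lambda\in\JJ$. With $G=\bigoplus_{e\ge0}G_e$ we obtain an exact sequence of $S$-modules
$$0\to fR\to\RR/\lambda\RR\to G\to0.$$
Here $fR\cong S/(y_0,\dots,y_n)$ is Cohen--Macaulay of dimension $n+1$.

By the proof of Lemma~\ref{sect}(a), $G$ has a finite filtration by $S$-submodules whose factors have the form
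$$\Pi=\bigoplus_{i\ge0}\Gamma_j(\delta+2i)\otimes(A_l)_i,\qquad \delta=l+2+2g,\quad 0\le g\le l/2.$$
Consider the vector bundle
$$E_j=\{(x,p,b)\in B_j\times U_n: b\in p^2U_l\}$$
over $B_j$, which is the total space of $\OO(-2)^{l+1}$. It is smooth of dimension $n+1$ and proper over $\operatorname{Spec}S$. Its canonical sheaf is $\OO(l+2(l+1))=\OO(3l+2)$. We have $\Pi=H^0(E_j,\OO(\delta))$. By Lemma~\ref{secant}, no nonnegative twist of $\OO_{E_j}$ has higher cohomology. Grothendieck duality gives
$$\operatorname{Ext}_S^{n+1+i}(\Pi,S)\cong H^i\big(E_j,\OO(3l+2-\delta)\big)\qquad(i\in\mathbb Z).$$
Since $3l+2-\delta=2l-2g\ge0$, this vanishes for $i\ne0$. So $\Pi$ is Cohen--Macaulay of dimension $n+1$.

Hence $\RR/\lambda\RR$ is Cohen--Macaulay. As $\lambda$ is a homogeneous nonzerodivisor, so is $\RR$. The Cohen--Macaulayness of $R$ and $\RR$ implies that of the associated graded ring \cite[Proposition 1.1]{Hu2}.
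\end{proof}

\section{The syzygies in the generic case}\label{syz}

\subsection{The resolution and the associated primes}

Let $P=I_{m-1}(\HH_m)$ and $Q=I_{m-2}(\HH_m)$.

\begin{Proposition}\label{PJ}
Up to a shift, $P/J\cong\operatorname{Sym}^2\operatorname{coker}\big(\HH_{m-2,m+2}:R^{m+2}\to R^{m-2}\big)$.
\end{Proposition}
\begin{proof}
By \eqref{bez}, the coefficients of $(s-t)\kappa$ are Pl\"ucker coordinates of the kernel of $\HH_{m-1,m+1}$. So are the signed maximal minors of this matrix, which have the same degree and no common factor. The two families therefore agree up to a scalar. The Eagon--Northcott complex then presents $P$ as follows. The generators are the coefficients of a generic symmetric polynomial $\kappa\in U_{m-1}\otimes U_{m-1}$, and the relations are \eqref{EN}.

Passing to $P/J$ imposes $\kappa(t,t)=0$. This means $\kappa=(s-t)^2\kappa'$, with $\kappa'$ a generic symmetric element of $U_{m-3}\otimes U_{m-3}$. Write
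$$\langle x,s^i\kappa'(s,t)\rangle_s=\sum_hw_{i,h}t^h\qquad(0\le i\le m+1),$$
so that $w_{i,h}=0$ unless $0\le h\le m-3$. The relations \eqref{EN} become
$$w_{i+3,h+3}-3w_{i+2,h+2}+3w_{i+1,h+1}-w_{i,h}=0\qquad(0\le i\le m-2,\ h\in\mathbb Z).$$
They say that each sequence $(w_{i,i+c})_{0\le i\le m+1}$ is polynomial in $i$ of degree at most two. At least four of its $m+2$ terms are zero. So the relations are equivalent to the vanishing of all $w_{i,h}=\sum_{i'}x_{i+i'}\kappa'_{i',h}$. This is the standard presentation of the symmetric square.
\end{proof}

The $SL_2$-invariance of $f$ provides three linear syzygies:
$$L_-=\sum i\,x_{i-1}y_i,\qquad L_0=\sum(n-2i)\,x_iy_i,\qquad L_+=\sum(n-i)\,x_{i+1}y_i.$$
They are linearly independent over $R$, as one sees at the point $(0,1,0,\dots,0)$.

\begin{Theorem}\label{thmB}
One has $J:P=Q$ and $\operatorname{Ass}(R/J)=\{P,Q\}$. The module $P/J$ is Cohen--Macaulay of codimension $5$. The minimal free resolution of $J$ has the form
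\begin{multline*}
0\to R(-2m-1)^{\binom{m-1}2}\to R(-2m)^{m^2-4}\to R(-2m+1)^{\binom{m+2}2}\\
\to R(-m)^3\oplus R(-m-1)^{2m+1}\to R(-m+1)^{2m-1}\to J\to0.
\end{multline*}
\end{Theorem}
\begin{proof}
The ideal $Q$ of maximal minors of $\HH_{m-2,m+2}$ has the generic codimension $5$. By Proposition~\ref{PJ}, $P/J$ is resolved by the complex $\mathcal C^2$ of \cite[Theorem A2.10]{Ei}, which has length $5$. So $P/J$ is Cohen--Macaulay with support $V(Q)$. It is killed by the prime ideal $Q$, which is therefore its annihilator and its only associated prime. The sequence $0\to P/J\to R/J\to R/P\to0$ then gives $\operatorname{Ass}(R/J)$.

The Betti numbers of $P$ and $P/J$ are as follows.
$$\begin{array}{c|cccccc}
i&0&1&2&3&4&5\\
\text{degree}&m-1&m&m+1&2m-1&2m&2m+1\\ \hline
P&\binom{m+1}2&m^2-1&\binom m2&0&0&0\\[3pt]
P/J&\binom{m-1}2&m^2-4&\binom{m+2}2&\binom{m+2}2&m^2-4&\binom{m-1}2
\end{array}$$
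Consider the maps $\Tor_i(P,k)\to\Tor_i(P/J,k)$. For $i=1$ the map is onto, because $J$ is generated in degree $m-1$. So the linear syzygies of $J$ form a space of dimension three, spanned by $L_-,L_0,L_+$. These have no relation over $R$, so $\Tor_2(J,k)_{m+1}=0$ and the map for $i=2$ is injective. The long exact sequence of $\Tor$ now gives the stated resolution.
\end{proof}

\subsection{The equations of the Rees algebra}

Set $x_h=0$ for $h\notin\{0,\dots,n\}$. For $i\le j$ put $\pi_{ij}=-\pi_{ji}=\sum_{h=i}^{j-1}x_hx_{i+j-1-h}$, and define
$$Q_j=\sum_{i=0}^n\pi_{ij}\,y_i-\frac jm\,x_{j-1}\lambda\qquad(0\le j\le2m).$$

\begin{Proposition}\label{eqs}
The ideal $\JJ$ is minimally generated by three forms of bidegree $(1,1)$ and $2m+1$ forms of bidegree $(2,1)$. For $m\ge5$ these can be taken to be $L_-,L_0,L_+,Q_0,\dots,Q_{2m}$.
\end{Proposition}
\begin{proof}
The first claim follows from Theorems~\ref{thmA} and \ref{thmB}.

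We check that $Q_j\in\JJ$. Write $\kappa(s,s)=\kappa(s,t)+(s-t)\eta(s,t)$. The coefficients of $\langle x,\eta(s,t)\rangle_s$ are sums of off-diagonal entries of $(\Delta_{ij})\HH_m$, so they vanish. The sum $\sum_i\pi_{ij}f_i$ is obtained by applying $x$, in both variables, to
$$\frac{\kappa(s,s)t^j-\kappa(t,t)s^j}{t-s}=\kappa(s,t)\sum_{h+h'=j-1}s^ht^{h'}-\eta(s,t)t^j-\eta(t,s)s^j.$$
The last two terms contribute zero. As $j\le2m$, one of $h,h'$ is at most $m-1$. By \eqref{kappa}, each of the $j$ remaining summands contributes $fx_{j-1}$. Hence $Q_j\in\JJ$.

It remains to see that the $Q_j$ are linearly independent modulo $(L_-,L_0,L_+)$. Grade $S$ by $\deg x_i=i$ and $\deg y_i=-i$. Then $Q_j$ has degree $j-1$. A dependence would thus put some $Q_j$ in the span of $x_jL_-$, $x_{j-1}L_0$ and $x_{j-2}L_+$. But $Q_j$ contains the monomial $x_{j+1}^2y_{j+3}$ if $j\le n-3$, and the monomial $x_{j-3}^2y_{j-5}$ if $j\ge5$. For $m\ge5$ this covers every $j$.
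\end{proof}

A standard argument with symbols (compare \cite{CN}) now gives all differential equations satisfied by the powers of $f$.

\begin{Corollary}
Let $\mathcal D$ be the Weyl algebra of $R$ and let $s$ be an indeterminate. The annihilator of $f^s$ in $\mathcal D[s]$ is generated by $\sum x_i\partial_i-ms$ and the $2m+4$ vector fields obtained from the generators of $\JJ$ by replacing $y_i$ with $\partial_i$.
\end{Corollary}
\begin{proof}
Using the first operator we may eliminate $s$. Suppose an operator in $\mathcal D$ of order $e$ kills $f^s$. The coefficient of $s^e$ shows that its symbol lies in $\JJ_e=S_{e-1}\JJ_1$. So we can lower the order by subtracting a left combination of the vector fields, and conclude by induction.
\end{proof}

\section{Coordinate sections}\label{sections}

For $0\le r\le m-2$ put $N=n-r$ and $\bar R=R/(x_{N+1},\dots,x_n)$. A bar denotes reduction to $\bar R$. The reduction of $\HH_m$ is $\HH_m[r]$, and the gradient ideal of its determinant is $J_m[r]=(\bar f_0,\dots,\bar f_N)$.

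\subsection{The linear rank}

Parts (a) and (c) below are Conjectures 3.11 and 3.12 of \cite{CMRS}. That (a) implies (c) was observed there.

\begin{Proposition}\label{special}
Let $1\le r\le m-3$.
\begin{enumerate}
\item[{\rm(a)}] The sequence $x_{N+1},\dots,x_n$ is regular on $R/J$.
\item[{\rm(b)}] The syzygies of $J_m[r]$ are the reductions of syzygies of $J$ in which $y_{N+1},\dots,y_n$ do not occur after reduction.
\item[{\rm(c)}] The linear rank of $J_m[r]$ is $2$.
\end{enumerate}
\end{Proposition}
\begin{proof}
By \cite[Proposition 2.4]{CMRS}, $I_h(\HH_m[r])$ has codimension $\min\{2(m-h)+1,\,2m-h-r\}$. So $P\bar R$ and $Q\bar R$ still have codimensions $3$ and $5$. The sequence is thus part of a system of parameters of the Cohen--Macaulay modules $R/P$ and $P/J$. It is regular on both, hence on $R/J$.

By (a), the resolution of $R/J$ stays exact over $\bar R$, which gives (b).

The syzygies $\bar L_0$ and $\bar L_+$ are independent over $\bar R$ and do not involve $y_{N+1},\dots,y_n$. On the other hand $\bar L_-$ contains the term $(N+1)x_Ny_{N+1}$. This gives (c).
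\end{proof}

\subsection{The linear type property}

\begin{Theorem}\label{thmC}
Let $m\ge7$ and $0\le r\le m-2$. The following are equivalent:
\begin{enumerate}
\item[{\rm(i)}] $J_m[r]$ is of linear type.
\item[{\rm(ii)}] $J_m[r]$ satisfies $(F_1)$.
\item[{\rm(iii)}] $r=0$ or $r=m-2$.
\end{enumerate}
\end{Theorem}
\begin{proof}
That (iii) implies (i) is Theorem~\ref{thmA} for $r=0$ and \cite[Theorem 4.8]{MS} for $r=m-2$. That (i) implies (ii) holds for any ideal. Assume $1\le r\le m-3$. We show that $(F_1)$ fails at $\fp=(x_3,\dots,x_N)$. This prime has height $N-2$. It contains $J_m[r]$, because the matrix has rank $3$ modulo $\fp$.

By Propositions~\ref{eqs} and \ref{special}(b), any syzygy of $J_m[r]$ can be written as
$$\sigma=\alpha_-\bar L_-+\alpha_0\bar L_0+\alpha_+\bar L_++\sum_j\gamma_j\bar Q_j.$$
Put $g_h=\sum_{i+i'=h}x_ix_{i'}\in\bar R$. For $i>N$ the coefficient of $y_i$ in $\bar Q_j$ is $-g_{i+j-1}$. Since $y_n$ and $y_{N+1}$ do not occur in $\sigma$, we have in $\bar R$
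\begin{equation}\label{two}
n\,\alpha_-x_{n-1}=\sum_j\gamma_jg_{n-1+j},\qquad (N+1)\,\alpha_-x_N=\sum_j\gamma_jg_{N+j}.
\end{equation}

{\sc Claim.} The elements $\gamma_0,\dots,\gamma_5$ and $\alpha_-$ belong to $\fp$.

Work in the regular local ring $\bar R_\fp$ and consider the first equation. One has $g_h\in\fp^2$ for $h\ge n+2$. The remaining elements have the following linear parts:
\begin{align*}
g_{n+1}&\equiv2x_2x_{n-1},\\
g_n&\equiv2x_2x_{n-2}+2x_1x_{n-1},\\
g_{n-1}&\equiv2x_2x_{n-3}+2x_1x_{n-2}+2x_0x_{n-1},
\end{align*}
where variables of index greater than $N$ are zero. Reduce modulo $x_{n-1}$, which changes nothing if $r\ge2$. The equation becomes $\sum_j\gamma_jg_{n-1+j}=0$. Those among $g_{n-1},g_n$ whose linear part is still nonzero form part of a regular system of parameters. All the other $g_h$ in the equation lie in $\fp^2$. So the coefficients of the former lie in $\fp$.

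Now divide by these parameters as well. The result is a regular local ring with parameters $x_3,\dots,x_{N'}$, where $N'=\min\{N,n-4\}$. In it $x_i\in\fp^2$ for $i>N'$. Modulo $\fp^3$, each remaining $g_h$ equals
$$\sum_{i+i'=h,\ \ 3\le i,i'\le N'}x_ix_{i'}.$$
These quadrics have no monomial in common, and they are nonzero for $h\le2N'$. Hence $\gamma_j\in\fp$ whenever $n-1+j\le2N'$.

Since $r\le m-3$ we have $2N\ge n+4$, and since $m\ge7$ we have $2(n-4)\ge n+4$. Thus $\gamma_0,\dots,\gamma_5\in\fp$. In the second equation of \eqref{two}, $g_{N+j}\in\fp$ for all $j$ and $g_{N+j}\in\fp^2$ for $j\ge3$. So $\alpha_-x_N\in\fp^2$, which gives $\alpha_-\in\fp$. The claim is proved.

For $j\ge6$ all coefficients of $\bar Q_j$ lie in $\fp$. By the claim, every syzygy is congruent modulo $\fp$ to a combination of $\bar L_0$ and $\bar L_+$. The syzygy matrix therefore has rank at most $2$ modulo $\fp$, and
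$$\mu\big(J_m[r]_\fp\big)\ge(N+1)-2>N-2=\operatorname{ht}\fp.\qedhere$$
\end{proof}

\end{document}
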